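\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz continuity of quasiconformal harmonic mappings]
{A short proof of the Lipschitz continuity of quasiconformal harmonic
mappings of the unit ball onto $C^{1,\alpha}$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gjokaj and Kalaj proved that a quasiconformal harmonic mapping of the unit
ball in $\mathbb{R}^n$ onto a domain with $C^{1,\alpha}$ boundary is
Lipschitz continuous. We give a short proof which bounds the derivative in
one step, with no H\"older estimates for the mapping and no iteration.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n\geq 2$, $B$ is the open unit ball of $\mathbb{R}^n$, and
$\sigma$ is the surface measure on $S=\partial B$, normalized by
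$\sigma(S)=1$. A mapping is harmonic when each of its coordinates is. For
$\varphi\in C(S)$ and $x\in B$ we write
\[
P[\varphi](x)=\int_S P(x,\xi)\varphi(\xi)\,d\sigma(\xi),
\qquad P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^n}.
\]
If $w$ is continuous on $\overline B$ and subharmonic in $B$, then
$w\leq P[w]$ in $B$, with equality for harmonic $w$.

For a square matrix $T$, let $|T|$ and $l(T)$ be the maximum and the minimum
of $|Th|$ over unit vectors $h$. A smooth homeomorphism $f$ of $B$ onto a
domain in $\mathbb{R}^n$ is $K$-quasiconformal, $K\geq1$, if
$|f'|\leq K\,l(f')$ in $B$. Since $l(T)=l(T^{t})$, such a mapping satisfies
\begin{equation}\label{qc}
|f'|\leq K\,|(f')^{t}\nu|=K\,|\nabla\langle f,\nu\rangle|
\qquad\text{for every unit vector }\nu .
\end{equation}

Let $0<\alpha\leq1$. As in \cite{GK1}, the notation
$\partial\Omega\in C^{1,\alpha}$ means that $\Omega=G(B)$ for some
diffeomorphism $G:\overline B\to\overline\Omega$ whose derivative is
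$\alpha$-H\"older continuous. In particular, $\Omega$ is bounded.

\medskip

In the plane, the Lipschitz continuity of quasiconformal harmonic mappings
was established by Pavlovi\'c \cite{Pav} for self-mappings of the disk, and
by Kalaj for $C^{1,\alpha}$ and Dini smooth Jordan domains
\cite{KalMZ,KalDini}. In space, mappings of the ball onto $C^2$ domains were
treated by Kalaj \cite{KalC2} and by Astala and Manojlovi\'c \cite{AM}.
Gjokaj and Kalaj \cite{GK1} then obtained the following theorem, of which we
give a new proof.

\begin{theorem}\label{main}
A quasiconformal harmonic mapping $f$ of $B$ onto a domain
$\Omega\subset\mathbb{R}^n$ with $\partial\Omega\in C^{1,\alpha}$ is
Lipschitz continuous in $B$.
\end{theorem}

The proof in \cite{GK1} starts from the H\"older exponent given by Mori's
theorem and repeatedly multiplies it by $1+\alpha$. Each round passes from
boundary values to gradient growth and back. The same scheme is used in
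\cite{GK2} for $C^{1,\alpha}$ source domains. Boundary estimates for
mappings between $C^1$-Dini domains appear in an appendix of the recent
paper of Kalaj and Zhong \cite{KZ}, extending work of Kalaj on the ball. We
have not examined the proofs in that appendix, so our comparison of methods
refers to \cite{GK1,GK2}.

Our idea is as follows. Given $x\in B$, let $q$ be a point of
$\partial\Omega$ \emph{nearest to $f(x)$}, and let $u$ be the component of
$f-q$ normal to $\partial\Omega$ at $q$. On $S$ we have
$|u|\leq L|f-q|^{1+\alpha}$. With this choice of $q$, an inequality of
M.~Riesz type bounds the Poisson integral of $|f-q|^{1+\alpha}$ at $x$ by a
multiple of that of $|u|^{1+\alpha}$, with no additional term. So the
integral of $|u|$ is controlled by the integral of a higher power of $|u|$.
Near $x$ the function $u$ is small and the higher power is absorbed, while
away from $x$ the kernel is not singular. Apart from \eqref{qc}, all we need
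from quasiconformal theory is that $f$ is continuous up to the boundary.

The use of the normal component, together with \eqref{qc} and the kernel
bound \eqref{kernel} below, comes from \cite{GK1}. The Riesz inequality for
harmonic quasiregular mappings is due to Liu and Zhu \cite{LZ} and, in the
form closest to ours, to Kalaj \cite[Theorem~2.1]{KalRiesz}. Its proof by a
comparison of Laplacians goes back to P.~Stein \cite{Stein}, and we include
it in full. Similar combinations of powers serve as barriers in the boundary
point lemma (see \cite{ABMMZ}), and an absorption argument, applied to the
Lipschitz constant itself, occurs in the plane in \cite{KalBC}. Our
contribution is to apply the Riesz inequality at the nearest boundary point,
which makes the iteration unnecessary.

Section~2 contains two elementary lemmas and the boundary extension theorem.
Theorem~\ref{main} is proved in Section~3.

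\section{Auxiliary results}

We begin with the inequality of Riesz type.

\begin{lemma}\label{riesz}
Let $g:\overline B\to\mathbb{R}^n$ be continuous, and harmonic in $B$. Let
$u=\langle g,\nu\rangle$, where $|\nu|=1$, and suppose that
$|g'|\leq K|\nabla u|$ in $B$, where $K\geq1$. Let $1<p\leq2$ and
$A=nK^2/(p-1)$. Then
\[
P[\,|g|^p](x)\leq A\,P[\,|u|^p](x)
\]
at every point $x\in B$ where $|g(x)|=|u(x)|$.
\end{lemma}

\begin{proof}
For $t>0$ put $U=(u^2+t)^{1/2}$ and $V=(|g|^2+t)^{1/2}$. Then $U\leq V$,
so $V^{p-2}\leq U^{p-2}$. Also $|\nabla U|\leq|\nabla u|$ and
$|\nabla g_j|\leq|g'|\leq K|\nabla u|$ for each $j$. Since $u$ and $g$ are
harmonic, the chain rule gives
\begin{align*}
\Delta U^p&=pU^{p-2}\Big(|\nabla u|^2-(2-p)|\nabla U|^2\Big)
   \geq p(p-1)\,U^{p-2}|\nabla u|^2,\\
\Delta V^p&=pV^{p-2}\Big(\sum_{j=1}^n|\nabla g_j|^2-(2-p)|\nabla V|^2\Big)
   \leq p\,nK^2\,U^{p-2}|\nabla u|^2 .
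\end{align*}
Thus $AU^p-V^p$ is subharmonic in $B$. As $U(x)=V(x)$ and $A\geq1$,
\[
0\leq AU(x)^p-V(x)^p\leq P[AU^p-V^p](x).
\]
It remains to let $t\to0$.
\end{proof}

The second lemma is the familiar bound for the distance of a
$C^{1,\alpha}$ surface from its tangent planes.

\begin{lemma}\label{flat}
If $\partial\Omega\in C^{1,\alpha}$, there is $L>0$ such that
\[
|\langle y-q,\nu\rangle|\leq L\,|y-q|^{1+\alpha}
\]
whenever $y,q\in\partial\Omega$ and $\nu$ is a unit normal to
$\partial\Omega$ at $q$.
\end{lemma}

\begin{proof}
Write $y=G(a)$ and $q=G(b)$ with $a,b\in S$. Then
$a-b=\tau-\frac12|a-b|^2\,b$ with $\tau\perp b$. Taylor's formula on the
segment $[b,a]$ gives
\[
y-q=G'(b)(a-b)+O(|a-b|^{1+\alpha})=G'(b)\tau+O(|a-b|^{1+\alpha}),
\]
uniformly in $a$ and $b$. The vector $G'(b)\tau$ is tangent to
$\partial\Omega$ at $q$, hence orthogonal to $\nu$. Finally,
$|a-b|\leq C|y-q|$, because a $C^1$ diffeomorphism of the compact ball
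$\overline B$ is bi-Lipschitz.
\end{proof}

We also use the classical theorem on boundary extension; see
\cite[Theorem~17.20]{Vai}.

\begin{theorem}\label{ext}
Every quasiconformal mapping of $B$ onto itself extends to a homeomorphism
of $\overline B$ onto itself.
\end{theorem}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{ext}, applied to $G^{-1}\circ f$, the mapping $f$ extends
continuously to $\overline B$, with $f(S)=\partial\Omega$. Put
$p=1+\alpha$ and $d=\operatorname{diam}\Omega$, and let $A$ and $L$ be the
constants of Lemmas~\ref{riesz} and~\ref{flat}. By uniform continuity there
is $\delta>0$ such that
\begin{equation}\label{delta}
AL\,\big(2|f(z)-f(z')|\big)^{\alpha}\leq\tfrac12
\qquad\text{for } z,z'\in\overline B,\ |z-z'|<\delta .
\end{equation}

Fix $x\in B$, let $q$ be a point of $\partial\Omega$ nearest to $f(x)$, and
set
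\[
\nu=\frac{f(x)-q}{|f(x)-q|},\qquad g=f-q,\qquad u=\langle g,\nu\rangle,
\qquad d\mu(\xi)=\frac{d\sigma(\xi)}{|x-\xi|^{n}} .
\]
Since $q$ is a nearest point, $\nu$ is normal to $\partial\Omega$ at $q$.
Moreover $|g(x)|=u(x)$, and $|g'|\leq K|\nabla u|$ by \eqref{qc}. We apply
Lemma~\ref{flat}, and then Lemma~\ref{riesz} divided by $1-|x|^2$, to get
\begin{equation}\label{reverse}
I:=\int_S|u|\,d\mu\;\leq\;L\int_S|g|^p\,d\mu\;\leq\;AL\int_S|u|^p\,d\mu .
\end{equation}

For $\xi\in S$ we have $f(\xi)\in\partial\Omega$, so the choice of $q$
gives
\[
|u(\xi)|\leq|f(\xi)-f(x)|+|f(x)-q|\leq2|f(\xi)-f(x)| .
\]
Hence, by \eqref{delta}, $AL|u(\xi)|^p\leq\frac12|u(\xi)|$ when
$|\xi-x|<\delta$. On the rest of $S$ we use $|u|\leq d$ and
$|x-\xi|^{-n}\leq\delta^{-n}$. Then \eqref{reverse} yields
$I\leq\frac12 I+ALd^p\delta^{-n}$. As $x$ is an interior point, $I$ is
finite, and therefore
\[
I\leq2ALd^p\delta^{-n}.
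\]

Finally, since $1-|x|^2\leq2|x-\xi|$,
\begin{equation}\label{kernel}
|\nabla_xP(x,\xi)|\leq\frac{2|x|}{|x-\xi|^n}
+\frac{n(1-|x|^2)}{|x-\xi|^{n+1}}\leq\frac{2n+2}{|x-\xi|^n}.
\end{equation}
Differentiating $u=P[u]$ at $x$, we conclude that
\[
|f'(x)|\leq K|\nabla u(x)|\leq(2n+2)K\,I\leq4(n+1)KAL\,d^p\delta^{-n}.
\]
This bound does not depend on $x$. Since $B$ is convex, $f$ is Lipschitz
continuous.
\end{proof}

\end{document}
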